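\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=24mm, bottom=23mm, left=25mm, right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The number of Baranyai partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

\begin{abstract}
Let $n=qk$ with $q,k\geq 3$. We show that the $k$-element subsets of $[n]$ can be partitioned into perfect matchings in
$$\left((1+o(1))\frac{(n-k)!}{(e\cdot k!)^{q-1}(q-1)!}\right)^{\binom{n-1}{k-1}}$$
ways, where the error term tends to zero as $n\to\infty$, uniformly in $k$. In the only other nontrivial case, $k=2$, the number of such partitions is
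$$\left(\frac{n}{e^2}\right)^{n^2/2}e^{O(n\log^2 n)}.$$
\end{abstract}

\section{Introduction}

The \emph{complete $k$-uniform hypergraph} $K_n^k$ has vertex set $[n]=\{1,\dots,n\}$, and its edges are the $k$-element subsets of $[n]$. A \emph{perfect matching} is a partition of $[n]$ into edges, and a \emph{Baranyai partition} is a partition of the edge set into perfect matchings. Such partitions are also called 1-factorizations or parallelisms. They can exist only if $k$ divides $n$, and a celebrated theorem of Baranyai \cite{Baranyai} states that this condition is sufficient. Unlike most general existence theorems in design theory, it does not require $n$ to be large with respect to $k$.

How many Baranyai partitions are there? Let $F(n,k)$ denote their number. For graphs, the study of this question goes back at least to the monograph of Cameron \cite{Cameron}, which gives the lower bound $((1+o(1))n/(4e^2))^{n^2/2}$. Linial and Luria \cite{LL} proved that $F(n,2)\leq ((1+o(1))n/e^2)^{n^2/2}$, and conjectured that this is sharp. This was confirmed by Keevash \cite{Keevash}, and in a more general form by Ferber, Jain and Sudakov \cite{FJS}. For hypergraphs, upper bounds are due to Taranenko \cite{Taranenko} and Luria \cite{Luria}. Luria's bound and Keevash's work on the existence of designs \cite{Keevash} together imply that for every fixed $k$,
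\begin{equation}\label{eq:known}
F(n,k)=\left((1+o(1))e^{-k}\binom{n-1}{k-1}\right)^{\binom{n}{k}}.
\end{equation}

The lower bound in \eqref{eq:known} comes from the absorption method, and it needs $n$ to be very large with respect to $k$. As far as we know, the problem has remained open in the rest of the range of Baranyai's theorem, for example when $k$ is a power of $n$ or a constant fraction of $n$. We solve it for all values of $k$. Since $F(n,k)=1$ if $k\in\{1,n/2,n\}$, the next two theorems cover every nontrivial case.

\begin{theorem}\label{thm:main}
Let $n=qk$, where $q,k\geq 3$ are integers. Then
$$F(n,k)=\left((1+o(1))\frac{(n-k)!}{(e\cdot k!)^{q-1}(q-1)!}\right)^{\binom{n-1}{k-1}},$$
where the $o(1)$ term tends to zero as $n\to\infty$, uniformly in $k$.
\end{theorem}

For instance, $F(3k,k)=\big((\frac{1}{2e^2}+o(1))\binom{2k}{k}\big)^{\binom{3k-1}{k-1}}$. Theorem \ref{thm:main} also improves \eqref{eq:known} when $k$ is fixed: it determines $F(n,k)$ up to a factor of $\exp(o(n^{k-1}))$ instead of $\exp(o(n^k))$. For graphs, we reach the precision that the classical permanent bounds give for Latin squares \cite{vLW}. Here the new part is the lower bound.

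\begin{theorem}\label{thm:graphs}
If $n$ is even, then
$$F(n,2)=\left(\frac{n}{e^2}\right)^{n^2/2}e^{O(n\log^2 n)}.$$
\end{theorem}

Both error terms absorb a factor of $n!$, so the same formulas count Baranyai partitions up to isomorphism.

The lower bounds follow from an inequality that holds for all values of the parameters. A \emph{matching} is a family of pairwise disjoint nonempty subsets of $[n]$, not necessarily of the same size. The inequality says that randomly placed matchings are at least as likely to avoid repeating a set as they would be if all their members were placed independently.

\begin{theorem}\label{thm:birthday}
Let $\cM_1,\dots,\cM_R$ be matchings which together have $m_k$ members of size $k$, counted with multiplicity, where $m_k\leq \binom{n}{k}$ for every $k\in[n]$. Let $\pi_1,\dots,\pi_R$ be independent uniformly random permutations of $[n]$. Then no two of the families $\pi_1(\cM_1),\dots,\pi_R(\cM_R)$ share a member with probability at least
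$$\prod_{k=1}^{n}\prod_{s=0}^{m_k-1}\left(1-\frac{s}{\binom{n}{k}}\right).$$
\end{theorem}

Our proof is modelled on Tomon's enumeration of the symmetric chain decompositions of the Boolean lattice \cite{Tomon}. There, a decomposition is grown step by step, and the choices in each step are the perfect matchings of an auxiliary bipartite graph. This graph has an explicit doubly stochastic weighting, whatever the earlier choices were, so the van der Waerden bound on permanents \cite{Egorychev,Falikman} applies in every step. We run this scheme on the standard proof of Baranyai's theorem \cite{Baranyai,BS}, in which the vertices are added one at a time. In place of the van der Waerden bound we use its refinement by Gurvits \cite{Gurvits}, and the key observation is that the resulting product telescopes. Our upper bounds use the entropy approach to Br\'egman's theorem \cite{Bregman} developed by Radhakrishnan \cite{Radhakrishnan} and by Linial and Luria \cite{LL}, together with a moment calculation that provides the additional precision.

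Section \ref{sect:prelim} collects notation and standard facts. Theorem \ref{thm:birthday} is proved in Section \ref{sect:random}, and Theorems \ref{thm:main} and \ref{thm:graphs} in Section \ref{sect:complete}.

\section{Preliminaries}\label{sect:prelim}

Logarithms are natural, $0^0=1$, and $\binom{u}{v}=0$ unless $0\leq v\leq u$. For a non-negative integer $m$, let
$$\varphi(m)=\frac{m!}{m^m}.$$
Then $\varphi(0)=\varphi(1)=1$, and $e^{-m}\leq \varphi(m)\leq e\sqrt{m}\cdot e^{-m}$ for $m\geq 1$.

A real polynomial is \emph{stable} if it does not vanish whenever all its variables have positive imaginary part. A product of nonzero affine forms with non-negative coefficients is stable. If we differentiate a stable polynomial, or substitute a real number for one of its variables, the result is stable or identically zero. A stable polynomial in one variable has only real roots. See \cite{Wagner} for these facts. We also need Newton's inequalities: if $\sum_{i=0}^d\binom{d}{i}c_ix^i$ is a nonzero polynomial with non-negative coefficients and only real roots, then the sequence $c_0,\dots,c_d$ is log-concave and its support is an interval.

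We write $H(X)$ for the entropy of a random variable $X$. We use the chain rule, the fact that conditioning does not increase entropy, and the following bound. If $X$ can take at most $Z$ values once $Y$ is known, where $Z$ is a function of $Y$, then
\begin{equation}\label{eq:entropy}
H(X\mid Y)\leq \E \log Z\leq \log \E Z.
\end{equation}

\section{Random matchings}\label{sect:random}

This section contains the proof of Theorem \ref{thm:birthday}. Our tool is the following form of an inequality of Gurvits \cite{Gurvits}; see also the survey of Csikv\'ari and Schweitzer \cite{CS}.

\begin{theorem}[\cite{Gurvits}]\label{thm:gurvits}
Let $A$ be a non-negative matrix whose row sums are at most $1$. Suppose that column $v$ has sum $r_v$ and at most $d_v$ nonzero entries, where $r_v$ and $d_v$ are integers. Independently of the other rows, let each row $u$ pick at most one column, picking $v$ with probability $A(u,v)$. Then every column $v$ is picked exactly $r_v$ times with probability at least
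$$\prod_{v}\frac{\varphi(d_v)}{\varphi(r_v)\varphi(d_v-r_v)}.$$
\end{theorem}

If $A$ is doubly stochastic, then this probability is the permanent of $A$, and column $v$ contributes the factor $(1-1/d_v)^{d_v-1}>1/e$. As we state the inequality in a form tailored to our application, we include its short proof.

\begin{proof}
Let $w_u=1-\sum_v A(u,v)$. The probability in question is the coefficient of $\prod_v x_v^{r_v}$ in the stable polynomial
$$\prod_u\Big(w_u+\sum_v A(u,v)x_v\Big).$$
This polynomial has degree at most $d_v$ in $x_v$. By the weighted AM--GM inequality, its value is at least $\prod_v x_v^{r_v}$ when all variables are positive. We remove the variables one at a time, so it suffices to prove the following.

Let $g$ be a stable polynomial with non-negative coefficients and degree at most $d=d_1$ in $x_1$, such that $g\geq C\prod_{v} x_v^{r_v}$ on the positive orthant for some $C>0$. Let $r=r_1$, and let $h(x_2,x_3,\dots)$ be the coefficient of $x_1^{r}$ in $g$. Then $h$ is stable, and on the positive orthant,
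\begin{equation}\label{eq:onestep}
h\geq C\,\frac{\varphi(d)}{\varphi(r)\varphi(d-r)}\prod_{v\geq 2}x_v^{r_v}.
\end{equation}

To see this, fix positive values of $x_2,x_3,\dots$, and let $C'=C\prod_{v\geq 2}x_v^{r_v}$. Write $g=\sum_{i=0}^d\binom{d}{i}c_ix_1^i$, so that $h=\binom{d}{r}c_r$ and $g\geq C'x_1^r$ for all $x_1>0$. If $r=0$ or $r=d$, then \eqref{eq:onestep} follows by letting $x_1\to 0$ or $x_1\to\infty$.

Assume that $0<r<d$. The same two limits show that $c_i>0$ for some $i\leq r$ and for some $i\geq r$. By Newton's inequalities, $c_r>0$, and there is $\rho>0$ such that $c_i\leq c_r\rho^{i-r}$ for every $i$. Therefore,
$$C'x_1^r\leq c_r\rho^{-r}(1+\rho x_1)^d.$$
Taking $\rho x_1=r/(d-r)$ gives $c_r\geq C'r^r(d-r)^{d-r}/d^d$, which is \eqref{eq:onestep}. Finally, $h$ is not identically zero, and $r!\,h$ arises from $g$ by differentiating $r$ times in $x_1$ and setting $x_1=0$. So $h$ is stable.
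\end{proof}

We first treat the case of Theorem \ref{thm:birthday} in which every set of each occurring size has to be used.

\begin{lemma}\label{lemma:full}
In the setting of Theorem \ref{thm:birthday}, let $K=\{k:m_k>0\}$, and assume that $m_k=\binom{n}{k}$ for every $k\in K$. Then no two of the families $\pi_i(\cM_i)$ share a member with probability at least $\prod_{k\in K}\varphi\big(\binom{n}{k}\big)$.
\end{lemma}

\begin{proof}
Call a pair $(i,B)$ with $B\in\cM_i$ a \emph{block}. For $j=0,\dots,n$, the \emph{type} of this block at time $j$ is $(|B|,\pi_i(B)\cap [j])$. It depends only on $\pi_i^{-1}(1),\dots,\pi_i^{-1}(j)$. For $k\in K$ and $T\subset [j]$, let
$$d_j(k,T)=\binom{n-j}{k-|T|},$$
which is the number of edges of $K_n^k$ whose intersection with $[j]$ is $T$. Let $E_j$ be the event that for all such $k$ and $T$, exactly $d_j(k,T)$ blocks have type $(k,T)$ at time $j$. The event $E_0$ always holds. The event $E_n$ says that every set whose size is in $K$ occurs in exactly one of the families $\pi_i(\cM_i)$. Define
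$$\Phi_j=\prod_{k\in K}\prod_{T\subset [j]}\varphi(d_j(k,T)).$$

Let $j<n$, and condition on any values of $\pi_i^{-1}(1),\dots,\pi_i^{-1}(j)$, $i\in [R]$, for which $E_j$ holds. The points $\pi_i^{-1}(j+1)$ are independent, and each is uniform on $n-j$ possible values. If the block $(i,B)$ has type $(k,T)$ at time $j$, then $B$ contains $\pi_i^{-1}(j+1)$ with probability $(k-|T|)/(n-j)$. In this case, say that $i$ \emph{picks} $(k,T)$. The members of $\cM_i$ are disjoint, so $i$ picks at most one type.

Let $A$ be the matrix whose rows are indexed by $[R]$, whose columns are indexed by the types $(k,T)$ with $d_j(k,T)>0$, and whose entries are the probabilities with which the rows pick the columns. As $E_j$ holds, column $(k,T)$ has at most $d=d_j(k,T)$ nonzero entries, and its sum is
$$r=\binom{n-j}{k-|T|}\frac{k-|T|}{n-j}=d_{j+1}(k,T\cup\{j+1\}).$$
Moreover, $d-r=d_{j+1}(k,T)$ by Pascal's identity. Hence, if every column is picked as many times as its sum, then $E_{j+1}$ holds. By Theorem \ref{thm:gurvits}, the conditional probability of $E_{j+1}$ is at least
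$$\prod_{k\in K}\prod_{T\subset [j]}\frac{\varphi(d_j(k,T))}{\varphi(d_{j+1}(k,T\cup\{j+1\}))\,\varphi(d_{j+1}(k,T))}=\frac{\Phi_j}{\Phi_{j+1}}.$$
Here, the types with $d_j(k,T)=0$ contribute a factor of $1$.

This bound does not depend on the values we conditioned on, so $\Prob(E_n)\geq \Phi_0/\Phi_n$. It remains to note that $\Phi_0=\prod_{k\in K}\varphi\big(\binom{n}{k}\big)$, and that $\Phi_n=1$ because each $d_n(k,T)$ is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birthday}]
Let $p$ be the probability we wish to bound, and write $N_k=\binom{n}{k}$. For every $k\in [n]$, add $N_k-m_k$ further matchings, each consisting of a single set of size $k$. The images of these sets under independent random permutations are independent and uniform. So the probability that no set is repeated in the enlarged collection is exactly
$$p\cdot\prod_{k=1}^n\frac{(N_k-m_k)!}{N_k^{N_k-m_k}}.$$
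By Lemma \ref{lemma:full}, this is at least $\prod_{k} N_k!/N_k^{N_k}$. Thus,
$$p\geq \prod_{k=1}^n\frac{N_k!}{(N_k-m_k)!\,N_k^{m_k}}=\prod_{k=1}^{n}\prod_{s=0}^{m_k-1}\left(1-\frac{s}{N_k}\right).\qedhere$$
\end{proof}

\section{Complete hypergraphs}\label{sect:complete}

From now on, $n=qk$ with $q,k\geq 2$. For $j\geq 1$, let
$$a_j=\binom{jk-1}{k-1}.$$
This is the number of edges of $K_{jk}^k$ containing a given vertex. The sequence $a_j$ is increasing, and
\begin{equation}\label{eq:aj}
\binom{jk}{k}=ja_j\qquad\text{and}\qquad a_j=\prod_{s=1}^{k-1}\frac{jk-s}{k-s}\geq j^{k-1}.
\end{equation}
A Baranyai partition of $K_n^k$ consists of $R=a_q$ perfect matchings, which we call its \emph{classes}. The hypergraph $K_n^k$ has $qR$ edges and $P=a_1a_2\cdots a_q$ perfect matchings.

The number of sequences of $R$ pairwise edge-disjoint perfect matchings is $R!\,F(n,k)$. Applying Theorem \ref{thm:birthday} to $R$ copies of a perfect matching, we get
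\begin{equation}\label{eq:lower}
R!\,F(n,k)\geq P^R\varphi(qR)\geq P^Re^{-qR}.
\end{equation}

It remains to show that this is nearly tight. Choose one of these sequences $(\cM_1,\dots,\cM_R)$ uniformly at random. Equivalently, choose a random Baranyai partition and order its classes randomly. Let
$$\cG_i=\cM_1\cup\dots\cup\cM_i\qquad\text{and}\qquad h_i=H(\cM_i\mid \cG_i).$$
The hypergraph $\cG_i$ is determined by $\cM_{i+1},\dots,\cM_R$, so the chain rule gives
\begin{equation}\label{eq:chain}
\log (R!\,F(n,k))=\sum_{i=1}^R H(\cM_i\mid \cM_{i+1},\dots,\cM_R)\leq \sum_{i=1}^R h_i.
\end{equation}
As $\cG_i$ has density $t=i/R$, one expects it to have about $Pt^q$ perfect matchings. We compare $h_i$ with $\log(Pt^q)$ in two ways. The first is a Br\'egman-type estimate that holds for every $i$.

\begin{lemma}\label{lemma:crude}
Let $i\in [R]$ and $t=i/R$. Then
$$h_i\leq \log(Pt^q)+\sum_{j=1}^q\log\left(1+\frac{1}{a_jt}\right).$$
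\end{lemma}

\begin{proof}
List the edges of $\cM_i$ as $e_q,e_{q-1},\dots,e_1$, in increasing order of their smallest vertices. Once $e_q,\dots,e_{j+1}$ are known, $jk$ vertices are uncovered. The edge $e_j$ is one of the $a_j$ edges that consist of uncovered vertices and contain the smallest such vertex. Let $Z_j$ of these $a_j$ edges belong to $\cG_i$. By the chain rule and \eqref{eq:entropy},
$$h_i=\sum_{j=1}^qH(e_j\mid \cG_i,e_q,\dots,e_{j+1})\leq \sum_{j=1}^q\log \E Z_j.$$

Condition on the unordered Baranyai partition and on $\cM_i$. Exactly one of the $a_j$ edges lies in $\cM_i$, and each of the others lies in $\cG_i$ with probability $(i-1)/(R-1)\leq t$. Hence $\E Z_j\leq 1+a_jt$. The lemma follows, as $\prod_{j} (a_jt)=Pt^q$.
\end{proof}

The error term in Lemma \ref{lemma:crude} does not tend to zero, because there are few choices for the last few edges of $\cM_i$. To avoid this loss, we count the perfect matchings of $\cG_i$ directly. For this, we need to know that a random perfect matching rarely meets the same class twice.

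\begin{lemma}\label{lemma:moments}
Fix a Baranyai partition of $K_n^k$. Suppose that a uniformly random perfect matching meets exactly $q-X$ of its classes. Then for every integer $1\leq m\leq q/2$,
$$\E\binom{X}{m}\leq \frac{1}{m!}\left(\frac{\binom{q}{2}}{a_{q-2m+1}}\right)^m.$$
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_q$ be the edges of the perfect matching in a uniformly random order. Then $X$ is the number of indices $s$ for which $f_s$ is in the same class as $f_u$ for some $u<s$. Consider the sets $S$ of $m$ pairs $(u,s)$, $1\leq u<s\leq q$, with distinct second coordinates. There are at most $\binom{q}{2}^m/m!$ of them. Say that $S$ \emph{occurs} if $f_u$ and $f_s$ are in the same class for every $(u,s)\in S$. At least $\binom{X}{m}$ of these sets occur.

Fix $S$, and reveal only the edges whose indices appear in $S$, in increasing order of the index. There are at most $2m$ such edges. So each of them, given the previous ones, is a uniformly random $k$-element subset of the $jk$ uncovered vertices, for some $j\geq q-2m+1$. When we reveal $f_s$ with $(u,s)\in S$, the edge $f_u$ is already known, and its class has at most $j$ edges inside the uncovered set. By \eqref{eq:aj}, $f_s$ falls into this class with probability at most $1/a_j\leq 1/a_{q-2m+1}$. Therefore, $S$ occurs with probability at most $a_{q-2m+1}^{-m}$.
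\end{proof}

\begin{lemma}\label{lemma:fine}
Fix $\tau>0$. If $q,k\geq 3$ and $t=i/R\geq \tau$, then
$$h_i\leq \log(Pt^q)+o(1),$$
where the $o(1)$ term tends to zero as $n\to\infty$, uniformly in $k$ and $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:entropy}, it is enough to show that the expected number of perfect matchings in $\cG_i$ is at most $(1+o(1))Pt^q$. We prove this conditionally on the unordered Baranyai partition, so that $\cG_i$ is the union of $i$ randomly chosen classes. We have $R\geq \binom{n-1}{2}$, and $R\geq q^2$ by \eqref{eq:aj}. Thus $q/R=o(1)$, and we may assume that $q\leq i$. Let
$$\gamma=\frac1t-1,\qquad \lambda=\frac{1}{R}\binom{q}{2},\qquad z=\frac{e^{\gamma q/R}}{t}.$$
Then $\gamma$, $\lambda$ and $z$ are bounded in terms of $\tau$, while $z\geq 1$ and $z-1=\gamma+o(1)$.

A perfect matching that meets exactly $q-x$ classes is contained in $\cG_i$ with probability
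$$\prod_{s=0}^{q-x-1}\frac{i-s}{R-s}=\prod_{s=0}^{q-x-1}t\left(1-\frac{\gamma s}{R-s}\right)\leq t^{q-x}\exp\left(-\frac{\gamma}{R}\binom{q-x}{2}\right)\leq t^qe^{-\gamma\lambda}z^{x},$$
where the last step uses $\binom{q-x}{2}\geq\binom{q}{2}-qx$. So with $X$ as in Lemma \ref{lemma:moments}, the expected number of perfect matchings in $\cG_i$ is at most $Pt^qe^{-\gamma\lambda}\,\E z^X$. It remains to prove that
\begin{equation}\label{eq:goal}
\E z^X\leq e^{\gamma\lambda}+o(1).
\end{equation}

Let $\ell=\lfloor q/3\rfloor$ and $j_0=q-2\ell+1$. Then $\ell\geq 1$, $q\leq 5\ell$ and $j_0\geq \max\{2,q/3\}$. By Lemma \ref{lemma:moments} and \eqref{eq:aj}, we have $\E\binom{X}{m}\leq \mu^m/m!$ for every $m\leq \ell$, where
$$\mu=\frac{\binom{q}{2}}{a_{j_0}}\leq \frac{q^2}{2j_0^{k-1}}\leq \frac{9}{2}\,j_0^{3-k}.$$
If $X\leq \ell$, then $z^X=\sum_{m=0}^{\ell}(z-1)^m\binom{X}{m}$. If $X>\ell$, then $z^X\leq z^{5\ell}\binom{X}{\ell}$. Therefore,
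\begin{equation}\label{eq:expansion}
\E z^X\leq \sum_{m=0}^{\ell}(z-1)^m\,\E\binom{X}{m}+\frac{(z^5\mu)^{\ell}}{\ell!}.
\end{equation}

Suppose first that $k\geq 4$. Then $j_0^{k-3}\geq \max\{2^{k-3},q/3\}$, which tends to infinity as $n=qk\to\infty$. So $\mu=o(1)$, and the right hand side of \eqref{eq:expansion} is $1+o(1)$. This implies \eqref{eq:goal}.

Now let $k=3$. Then $\mu\leq 9/2$ and $\ell\to\infty$, so the last term of \eqref{eq:expansion} is $o(1)$. The $m$-th term of the sum is at most $(z\mu)^m/m!$, so the terms with $m>m_0$ contribute an amount that tends to zero as $m_0\to\infty$, uniformly in $n$ and $i$. For fixed $m$, we have $a_{q-2m+1}=(1+o(1))R$, so by Lemma \ref{lemma:moments} the $m$-th term is at most $(\gamma\lambda)^m/m!+o(1)$. Summing over $m$ gives \eqref{eq:goal}.
\end{proof}

Both remaining proofs use the estimate
\begin{equation}\label{eq:sum}
\sum_{i=1}^R\log\left(P\cdot (i/R)^q\right)=R\log P+q\log\varphi(R)=R\log P-qR+O(q\log R).
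\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\tau>0$. For $i\geq \tau R$, we bound $h_i$ by Lemma \ref{lemma:fine}. For $i<\tau R$, we use Lemma \ref{lemma:crude}. Since $a_j\geq j^2$, its error term is at most
$$\int_0^\infty\log\left(1+\frac{1}{y^2t}\right)dy=\frac{\pi}{\sqrt{t}},$$
and these errors add up to at most $\sum_{i<\tau R}\pi\sqrt{R/i}\leq 2\pi\sqrt{\tau}R$. Also, $q\log R\leq \sqrt{R}\log R=o(R)$. So \eqref{eq:chain} and \eqref{eq:sum} give
$$\log(R!\,F(n,k))\leq R\log P-qR+2\pi\sqrt{\tau}R+o(R).$$
As $\tau$ is arbitrary, this and \eqref{eq:lower} show that $R!\,F(n,k)=((1+o(1))Pe^{-q})^R$, uniformly in $k$. Using $R!=((1+o(1))R/e)^R$, we conclude that
$$F(n,k)=\left((1+o(1))\frac{P}{Re^{q-1}}\right)^R.$$
Finally, $P/R=a_1\cdots a_{q-1}$ is the number of perfect matchings of $K_{n-k}^k$, which equals $\frac{(n-k)!}{k!^{q-1}(q-1)!}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
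Here $q=n/2$, $R=n-1$ and $a_j\geq j$. The error term of Lemma \ref{lemma:crude} is at most
$$\sum_{j=1}^q\frac{1}{jt}\leq \frac{R}{i}(1+\log q),$$
and the sum of these bounds over $i\in[R]$ is $O(n\log^2 n)$. Combining \eqref{eq:lower}, \eqref{eq:chain} and \eqref{eq:sum}, we obtain
$$\log(R!\,F(n,2))=R\log P-qR+O(n\log^2 n).$$
By Stirling's formula, $\log P=\frac{n}{2}\log\frac{n}{e}+O(1)$ and $\log R!=O(n\log n)$. Hence
$$\log F(n,2)=\frac{n^2}{2}\log\frac{n}{e^2}+O(n\log^2 n).\qedhere$$
\end{proof}

\end{document}
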